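\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\HH}{{\cal H}_*}
\newcommand{\dd}{{\rm d}}
\newcommand{\OGW}{\Omega_{\rm GW}}
\newcommand{\OM}{\Omega_{\rm M}^*}
\newcommand{\tfin}{\delta t_{\rm fin}}
\newcommand{\te}{\delta t_{\rm e}}
\newcommand{\td}{\delta t_{\rm d}}

\begin{document}

\title{Gravitational waves from MHD turbulence without a decorrelation model:
the source duration from momentum conservation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Analytical templates of the stochastic gravitational wave background (SGWB) from
magnetohydrodynamic (MHD) turbulence assume that the anisotropic stress is either
constant during a fitted time $\tfin$ or decays coherently.
We remove both assumptions at wavelengths larger than the eddies.
Momentum conservation and isotropy express the SGWB at these scales through the
two-point function of the vortical velocity, with no Gaussian closure.
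It follows that $\tfin$ lies in an explicit interval computed from two
\emph{equal-time} spectra, and we show that this interval is optimal.
For self-similar decay with arbitrary decorrelation, the same two spectra determine
the template completely.
If a non-helical field decays in much less than a Hubble time, the SGWB has a
$k^{17/9}$ range whose amplitude is almost independent of the decorrelation.
Coherent decay minimizes this amplitude, while it maximizes the $k^3$ tail.
Finally, we derive bounds on the magnetic field parameters from Pulsar Timing Array
(PTA) data that need no decorrelation model.
\end{abstract}

\section{Introduction}

Pulsar timing has opened the nanohertz band to gravitational wave (GW) astronomy.
The signal first seen as a common-spectrum process now shows evidence of
Hellings--Downs correlations~\cite{NG15}.
Besides supermassive black hole binaries, its possible sources include MHD turbulence
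driven by a primordial magnetic field at the QCD
scale~\cite{RoperPol:Moriond,RoperPol:2022,EPTA}.
In this scenario the best measured frequencies fall on the rising part of the SGWB,
which depends on the unequal-time correlator (UETC) of the stress.

This correlator is unknown, and analytical work has relied on models for it.
Roper Pol et al.~\cite{RoperPol:Moriond,RoperPol:2022} keep the stress constant during
a time $\tfin$, which they fit to simulations.
Auclair et al.~\cite{Auclair} combine Gaussian statistics with sweeping decorrelation.
Sharma and Brandenburg~\cite{Sharma} use a power law in time with a frozen phase.
Most recently, Midiri et al.~\cite{Midiri} have accounted for $\tfin$ through the
decay of the source, assuming that the UETC is coherent.

Here we constrain the UETC with the equations of motion.
Two known facts are the starting point.
The vector and tensor parts of a causal stress have related white-noise levels, as
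used for topological defects by Turok, Pen and Seljak~\cite{Turok}.
Stress correlations also drive the $k^4$ coefficient of the kinetic spectrum, which
is proportional to the Loitsyansky integral~\cite{Proudman,Kraichnan}; Helfand's
formula for the viscosity~\cite{Helfand} rests on the same idea.
We combine these facts into a formula for the SGWB (Result~1).
We then obtain the optimal range of $\tfin$ allowed by equal-time data (Result~2) and
a template valid for any self-similar decorrelation (Result~3).
To our knowledge, the formula and the bounds are new.
The coherent models above are the limiting case in which our interval shrinks to a
point.

\section{MHD turbulence and gravitational waves at large scales}

We work in the radiation era, with $c=1$, conformal time $t\ge t_*=\HH^{-1}$, and
comoving fields normalized to the radiation energy density.
Time integrals without limits run from $t_*$ to $\infty$.
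GWs are sourced by $\tilde\Pi_{ij}=\Lambda_{ijlm}\tilde T_{lm}$, where
$\Lambda_{ijlm}=P_{il}P_{jm}-\frac12P_{ij}P_{lm}$ and
$P_{ij}=\delta_{ij}-\hat k_i\hat k_j$.
The UETC is defined by
$\langle\Pi_{ij}(t)\Pi_{ij}(s)\rangle=\int_0^\infty E_\Pi(k,t,s)\,\dd k$.
Averaging eqs.~(16) and (17) of ref.~\cite{RoperPol:2022} over the late-time
oscillations gives
\begin{equation}
\OGW(k)=\frac{3k}{2}\iint\frac{\dd t\,\dd s}{t\,s}\,E_\Pi(k,t,s)\cos k(t-s).
\label{eq:Om}
\end{equation}
Let $U_*=\lim_{k\to0}E_\Pi(k,t_*,t_*)/k^2>0$.
A stress that is constant during a time $\tfin$ gives
\begin{equation}
\OGW(k)\simeq\tfrac32\,U_*k^3\ln^2(1+\HH\tfin)\qquad(k\to0).
\label{eq:CiT}
\end{equation}
The envelope quoted in refs.~\cite{RoperPol:Moriond,RoperPol:2022} is twice this
average.
Their empirical fit is $\tfin=0.184\,\HH^{-1}+1.937\,\te$, where
$\te=(v_{\rm A}k_*)^{-1}$ is the eddy turnover time, $k_*$ is the peak wave number,
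and $v_{\rm A}^2=\frac32\OM$.
For a general source, we take eq.~\eqref{eq:CiT} as the definition of $\tfin$.

Let $m_i$ be the total momentum density, $T_{ij}$ the total stress (kinetic,
electromagnetic and viscous), and $\Sigma_{ij}$ its traceless part.
In comoving variables they obey the flat-space conservation law~\cite{BEO}
\begin{equation}
\partial_tm_i+\partial_jT_{ij}=0.
\label{eq:mom}
\end{equation}
This is the only dynamical equation that we use.
We make three assumptions.
\begin{enumerate}
\item[(A1)] The fields are statistically homogeneous and isotropic.
Parity symmetry and Gaussianity are not required.
\item[(A2)] The spectral density $S$, defined by
\[
\langle\Sigma_{ij}({\bf x},t)\Sigma_{lm}({\bf x}+{\bf r},s)\rangle
=\int\frac{\dd^3k}{4\pi}\,S_{ijlm}({\bf k},t,s)\,e^{i{\bf k}\cdot{\bf r}},
\]
is continuous in ${\bf k}$ and piecewise continuous in $t,s>t_*$.
It satisfies $|S|\le b(t)b(s)$, with $b$ locally bounded and
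$\int b\,\dd t/t<\infty$.
\item[(A3)] The vortical part ${\bf m}^\perp$ of the momentum vanishes at $t_*$.
\end{enumerate}
Continuity in ${\bf k}$ holds whenever the stress correlations are absolutely
integrable in space, and in particular when causality gives them a finite range.
The condition on $b$ says that the source eventually decays.
Assumption (A3) is the initial condition of ref.~\cite{RoperPol:2022}.
It can be dropped by replacing ${\bf m}(t)$ with ${\bf m}(t)-{\bf m}(t_*)$ below.

\subsection{The SGWB in terms of the velocity field}

We define the vortical kinetic spectrum by
$\frac38\langle{\bf m}^\perp(t)\cdot{\bf m}^\perp(s)\rangle
=\int_0^\infty E_{\rm K}(k,t,s)\,\dd k$.
For slow flows ${\bf m}=\frac43{\bf u}$, so this is the usual normalization.

\medskip\noindent{\bf Result 1.}
{\it The limits $U(t,s)=\lim_{k\to0}E_\Pi/k^2$ and
$L(t,s)=\lim_{k\to0}E_{\rm K}/k^4$ exist and satisfy
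\begin{equation}
L(t,s)=\frac3{16}\int_{t_*}^t\dd t'\int_{t_*}^s\dd s'\,U(t',s').
\label{eq:identity}
\end{equation}
The SGWB is $\OGW(k)=\frac32k^3[U_*{\cal T}(k)+r(k)]$, where
\begin{equation}
U_*{\cal T}(k)=\frac{16}{3}\iint\frac{\dd t\,\dd s}{t\,s}\cos k(t-s)\,
\partial_t\partial_sL(t,s),
\label{eq:T}
\end{equation}
and the remainder obeys
\begin{equation}
|r(k)|\le\iint\frac{\dd t\,\dd s}{t\,s}
\left|\frac{E_\Pi(k,t,s)}{k^2}-U(t,s)\right|\to0\qquad(k\to0).
\label{eq:r}
\end{equation}
In particular, $\OGW/k^3\to8\iint L(t,s)\,\dd t\,\dd s/(ts)^2$ as $k\to0$.}

\medskip\noindent{\it Derivation.}
At ${\bf k}=0$, $S$ is a real, rotationally invariant bilinear form on traceless
symmetric tensors.
Up to a factor there is only one such form, so
\[
S_{ijlm}(0,t,s)=\tfrac12U(t,s)\,\mathbb I_{ijlm},\qquad
\mathbb I_{ijlm}=\tfrac12(\delta_{il}\delta_{jm}+\delta_{im}\delta_{jl})
-\tfrac13\delta_{ij}\delta_{lm},
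\]
for some function $U$.
Direct contraction gives $\Lambda_{ijlm}\mathbb I_{ijlm}=2$ and
$\hat k_j\hat k_mP_{il}\mathbb I_{ijlm}=1$.
The first of these shows that $E_\Pi/k^2=\Lambda_{ijlm}S_{ijlm}\to U$.

The transverse projection of eq.~\eqref{eq:mom} removes the trace of $T_{ij}$.
Integrating it in time with (A3), we find, for every $k>0$,
\[
E_{\rm K}(k,t,s)=\frac38k^4\int_{t_*}^t\dd t'\int_{t_*}^s\dd s'\,
\hat k_j\hat k_mP_{il}\,S_{ijlm}({\bf k},t',s').
\]
Dominated convergence and the second contraction yield eq.~\eqref{eq:identity}.
Equations \eqref{eq:T} and \eqref{eq:r} follow by writing
$E_\Pi/k^2=U+(E_\Pi/k^2-U)$ in eq.~\eqref{eq:Om}, and (A2) again justifies the limit.
For the last statement, insert $1/t=\int_t^\infty\dd t'/t'^2$ for both times and
exchange the integrals. \hfill$\square$

\medskip
The SGWB is thus reduced from a four-point function of the fields to a two-point
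function of the momentum.
As a check, for a fluid of unit density the factor $3/16$ becomes $1/4$.
The Gaussian value $U=\frac{28}{15}\int E_{\rm K}^2\,\dd p/p^2$ then reproduces the
classical backscatter coefficient $14/15$~\cite{Kraichnan}.

Equation~\eqref{eq:T} involves no expansion in $kt$.
It is the compact-source limit of aeroacoustics, applied to GWs in
ref.~\cite{Gogoberidze}.
Incompressible MHD is invariant under a common rescaling of lengths and of
${\bf u},{\bf B}$ at fixed time, with the diffusivities rescaled accordingly.
Under this symmetry, the bound \eqref{eq:r} divided by $U_*$ depends only on
$k/k_*=v_{\rm A}k\,\te$.
Hence eq.~\eqref{eq:T} becomes exact for incompressible flows as $v_{\rm A}\to0$ at
fixed $k/\HH$ and $\HH\te$, both inside and outside the horizon.
If sound waves dominate the stress, they spread its correlations over large
distances, and $r$ need not be small for $k\gtrsim\HH$.

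Equation~\eqref{eq:identity} also shows that the magnetic energy does not control the
large-scale stress.
While the plasma is in force balance, ${\bf m}$ is constant, so $U(t,t)=0$ however
strong the field is.
This is a form of the tensor virial theorem.

\subsection{Optimal bounds on the source duration}

We now use only equal-time spectra.
Writing $L(t)=L(t,t)$, and assuming $L(t)>0$ for $t>t_*$, we define
\begin{equation}
A(t)=\sqrt{\frac{U(t,t)}{U_*}},\qquad
\Delta(t)=\sqrt{\frac{16L(t)}{3U_*}},\qquad
\dot\theta=\frac{\sqrt{A^2-\dot\Delta^2}}{\Delta}.
\label{eq:defs}
\end{equation}
Here $\Delta$ has the dimension of a time.
The integration constant of the angle $\theta$ plays no role.

\medskip\noindent{\bf Result 2.}
{\it Let $w=\Delta/t^2$ and $C(y)=\cos\min(\pi,|y|)$. Then
\begin{equation}
I_-\le\ln(1+\HH\tfin)\le I_+,
\label{eq:interval}
\end{equation}
where
\[
I_+=\int w\,\dd t,\qquad
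I_-=\max\Bigl\{0,\ \max_{\theta_0}\int w\,C(\theta-\theta_0)\,\dd t\Bigr\}.
\]
The interval is optimal: each of its points is approached by fields that obey
eq.~\eqref{eq:mom} and (A1)--(A3) and have the given $A$ and $\Delta$.}

\medskip\noindent{\it Derivation.}
Since $U$ is a covariance, $U(t,s)=U_*\langle v(t),v(s)\rangle$ for a curve $v$ in a
real Hilbert space, with $\|v\|=A$.
Let $X(t)=\int_{t_*}^tv\,\dd t'$.
Result~1 states that
\begin{equation}
\|X(t)\|=\Delta(t),\qquad{\cal T}(k)=\|Y(k)\|^2,\qquad
Y(k)=\int e^{ikt}\,v(t)\,\frac{\dd t}{t}.
\label{eq:Y}
\end{equation}
Write $X=\Delta\,n$ with $\|n\|=1$.
Then $A^2=\dot\Delta^2+\Delta^2\|\dot n\|^2$, so $\theta$ is real and
$\|\dot n\|=\dot\theta$.
Moreover,
\[
\ln(1+\HH\tfin)=\|Y(0)\|,\qquad Y(0)=\int\frac{X}{t^2}\,\dd t=\int w\,n\,\dd t.
\]
The triangle inequality gives the upper bound.

For the lower bound we adapt the classical argument for Schur's bow
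lemma~\cite{Schur}.
The angle between $n(t)$ and $n(t_0)$ cannot exceed $\pi$, nor the length
$|\theta(t)-\theta(t_0)|$ of the path that joins them on the unit sphere.
Therefore
\[
\|Y(0)\|\ge\langle Y(0),n(t_0)\rangle\ge\int w\,C\bigl(\theta-\theta(t_0)\bigr)\,\dd t
\]
for every $t_0$.
Taking $\theta_0$ outside the range of $\theta$ cannot increase this integral, so the
lower bound follows.

To show optimality, let $F_\lambda(\theta_0)=\int w\,C(\lambda\theta-\theta_0)\,\dd t$
for $0\le\lambda\le1$.
This function is continuously differentiable and tends to its infimum $-I_+$ as
$|\theta_0|\to\infty$, so it has a maximum $M_\lambda$.
At the maximizing $\theta_0$, let $\phi(t)$ be $\lambda\theta-\theta_0$ clipped to
$[-\pi,\pi]$.
Stationarity gives $\int w\sin\phi\,\dd t=0$.
The planar curve $n_0=(\cos\phi,\sin\phi)$ thus has
$\|\int w\,n_0\,\dd t\|=|M_\lambda|$ and $\|\dot n_0\|\le\dot\theta$.
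By dominated convergence $M_\lambda$ is continuous in $\lambda$, and $M_0=I_+$.
Hence $M_\lambda$ takes every value in $[I_-,I_+]$.

It remains to give the curve exactly the speed $\dot\theta$.
For small $\zeta>0$, take
\[
n=\bigl(\sqrt{1-\zeta^2}\,n_0,\ \zeta\cos\psi,\ \zeta\sin\psi\bigr),\qquad
\zeta^2\dot\psi^2=\dot\theta^2-(1-\zeta^2)\|\dot n_0\|^2.
\]
Then $v=\dd(\Delta n)/\dd t$ has the prescribed $A$ and $\Delta$, and
$\|Y(0)\|\to|M_\lambda|$ as $\zeta\to0$.
This $v$ is realized by $T_{ij}=\sum_{a=1}^4v_a(t)\,g^a_{ij}({\bf x})$, where the $g^a$
are independent, identically distributed, isotropic traceless fields of finite range,
and ${\bf m}$ is obtained from eq.~\eqref{eq:mom}. \hfill$\square$

\medskip
Because $C(y)\ge1-y^2/2$, the relative width of the interval is at most half the
variance of $\theta$ under the weight $w/I_+$.

Coherent decay, $U(t,s)=U_*A(t)A(s)$, predicts $\ln(1+\HH\tfin)=\int A\,\dd t/t$.
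Since $\Delta(t)\le\int_{t_*}^tA\,\dd t'$, we always have $I_+\le\int A\,\dd t/t$.
Equality requires $\dot\Delta=A$, which holds exactly when the stress is coherent, and
in that case $I_-=I_+$.
Coherence can therefore be tested with equal-time spectra, and any departure from it
lowers the upper bound.

\subsection{Analytical template for self-similar decay}

Let $\td$ be the decay time and $\tau=1+(t-t_*)/\td$.
We consider all correlators that are self-similar in $\tau$,
\begin{equation}
U(t,s)=U_*(\tau\tau')^{\nu-1}R\bigl(\ln(\tau/\tau')\bigr),\qquad\tfrac12\le\nu<1,
\label{eq:ss}
\end{equation}
where $\tau'=\tau(s)$ and $R$ is any continuous correlation function with $R(0)=1$.
This is an additional assumption, used only in this subsection.
For a non-helical field that conserves the Hosking integral, the energy decays as
$\tau^{-10/9}$ and the length scale grows as $\xi\propto\tau^{4/9}$~\cite{Hosking}.
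The scaling $U(t,t)\propto\Omega_{\rm M}^2\xi^3$ then gives $\nu=5/9$.
The choice $R=1$ is coherent power-law decay, as in refs.~\cite{Sharma,Midiri}, and we
claim no novelty for that case.

By Bochner's theorem, $R(\rho)=\int e^{i\omega\rho}\,\dd\mu(\omega)$ for an even
probability measure $\mu$.
With $z=\nu+i\omega$, eqs.~\eqref{eq:identity} and \eqref{eq:T} give
\begin{equation}
{\cal T}(k)=\int\dd\mu\,\left|\int\tau^{z-1}e^{ikt}\,\frac{\dd t}{t}\right|^2,\qquad
\Delta^2=\td^2\int\dd\mu\,\frac{|\tau^z-1|^2}{|z|^2}.
\label{eq:template}
\end{equation}
The late-time growth of the kinetic spectrum thus measures the number
\begin{equation}
\chi\equiv\lim_{t\to\infty}\frac{\nu^2\Delta^2}{\td^2\,\tau^{2\nu}}
=\int y\,\dd\mu\in(0,1],\qquad y\equiv\frac{\nu^2}{\nu^2+\omega^2},
\label{eq:chi}
\end{equation}
which equals one only for coherent decay.

\medskip\noindent{\bf Result 3.}
{\it Assume eq.~\eqref{eq:ss}, and let $\eta=\HH\td$ and $x=k/\HH$.

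(a) The equal-time spectra determine $R$, and hence ${\cal T}(k)$ at all $k$.
With $\rho=\ln\tau$,
\begin{equation}
R(\rho)=\frac{e^{\nu\rho}}{2\,\td^2}\frac{\dd}{\dd\rho}
\left(e^{-2\nu\rho}\frac{\dd\Delta^2}{\dd\rho}\right).
\label{eq:R}
\end{equation}

(b) If the decay time is one Hubble time, $\eta=1$, then
\begin{equation}
\frac{\chi}{\nu^2-(2\nu-1)\chi}\le{\cal T}(0)\le\frac{\chi}{(1-\nu)^2}.
\label{eq:eta1}
\end{equation}

(c) As $\eta\to0$ at fixed $x$, $\eta^{2\nu-2}{\cal T}$ tends to a limit $\Phi(x)$, and
\begin{equation}
\frac{\pi^2}{\sin^2\pi\nu+\sinh^2\bigl(\pi\nu\sqrt{1/\chi-1}\bigr)}
\le\Phi(0)\le\frac{\pi^2\chi}{\sin^2\pi\nu}.
\label{eq:Phi0}
\end{equation}
The bounds \eqref{eq:eta1} and \eqref{eq:Phi0} are optimal at fixed $\chi$.

(d) If $J=\int y^{1/2-\nu}\dd\mu$ is finite, then $\Phi(x)\le Qx^{-2\nu}$ for all
$x>0$ and $x^{2\nu}\Phi(x)\to Q$ as $x\to\infty$, with
\begin{equation}
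\chi^{1/2-\nu}\le J\le\frac{Q}{\Gamma(\nu)^2}\le4\nu^2J.
\label{eq:Q}
\end{equation}}

\noindent{\it Derivation.}
(a) We proceed as in Taylor's theory of diffusion~\cite{Taylor}.
Equation~\eqref{eq:identity} reads
$\Delta^2=\td^2\int_0^\rho\int_0^\rho e^{\nu(\rho_1+\rho_2)}R(\rho_1-\rho_2)\,
\dd\rho_1\dd\rho_2$.
Its derivative is $2\,\td^2e^{2\nu\rho}\int_0^\rho e^{-\nu\rho'}R(\rho')\,\dd\rho'$,
which gives eq.~\eqref{eq:R}.
The parameters $\nu$ and $\td$ are read from $A=\tau^{\nu-1}$.

(b) If $f$ is convex on $[0,1]$ and $f(0)=0$, then
\begin{equation}
f(\chi)\le\int f(y)\,\dd\mu\le\chi f(1).
\label{eq:jensen}
\end{equation}
The lower value is attained when $\mu$ is concentrated at
$\omega=\pm\nu\sqrt{1/\chi-1}$.
The upper value is approached by placing a weight close to $\chi$ at $\omega=0$ and
the rest at large $|\omega|$.
For $\eta=1$ and $k=0$, the integrand in eq.~\eqref{eq:template} is
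$|1-z|^{-2}=y/[\nu^2-(2\nu-1)y]$.
This is convex, so eq.~\eqref{eq:eta1} follows.

(c) With $t=t_*(1+u)$, the inner integral in eq.~\eqref{eq:template} is
$e^{ix}\eta^{1-z}\int_0^\infty(u+\eta)^{z-1}e^{ixu}\,\dd u/(1+u)$.
The integrand is bounded by $u^{\nu-1}/(1+u)$ for all $\omega$ and $\eta$, so
\[
\Phi(x)=\int|G(x,z)|^2\,\dd\mu,\qquad
G(x,z)=\int_0^\infty\frac{u^{z-1}e^{ixu}}{1+u}\,\dd u.
\]
At $x=0$ we have $G=\pi/\sin\pi z$.
Euler's product for the sine gives
\[
f(y)\equiv\frac{\pi^2}{\sin^2\pi\nu+\sinh^2\pi\omega}
=\frac{\pi^2}{\sin^2\pi\nu}\prod_{n\in\mathbb Z}\frac{y}{y+c_n(1-y)},\qquad
c_n=\frac{\nu^2}{(n+\nu)^2}.
\]
Let $r_n=c_n/[y+c_n(1-y)]$.
Logarithmic differentiation gives $yf'/f=\sum r_n$ and, since $r_0=1$,
\[
\frac{y^2f''}{f}=\sum_n(r_n^2-2r_n)+\Bigl(\sum_nr_n\Bigr)^2
=\sum_{n\ne0}r_n^2+\Bigl(\sum_{n\ne0}r_n\Bigr)^2>0.
\]
Hence eq.~\eqref{eq:jensen} applies and yields eq.~\eqref{eq:Phi0}.

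(d) Using $(1+u)^{-1}=\int_0^\infty e^{-p(1+u)}\dd p$, we find
$G=\Gamma(z)\int_0^\infty e^{-p}(p-ix)^{-z}\,\dd p$.
Here $|(p-ix)^{-z}|\le x^{-\nu}e^{-\beta\omega}$, with $\beta=\arctan(x/p)\le\pi/2$.
The Cauchy--Schwarz inequality shows that the average of $x^{2\nu}|G|^2$ over
$\pm\omega$ is at most
\[
q(\omega)=|\Gamma(z)|^2\cosh\pi\omega.
\]
The average tends to $q(\omega)$ as $x\to\infty$, because
$x^z(p-ix)^{-z}\to e^{i\pi z/2}$ boundedly.
This gives the two statements on $\Phi$ with $Q=\int q\,\dd\mu$, once we show that $Q$
is finite.

Let $g(c)=\ln(1+\omega^2/c^2)$, which is convex and decreases to zero for $c>0$, and
let $\kappa=\nu-\frac12$.
The product formulas for $\Gamma$ and $\cosh$ give
\[
\ln\frac{q}{\Gamma(\nu)^2}=\sum_{n\ge0}\bigl[g(n+\tfrac12)-g(n+\nu)\bigr].
\]
By convexity, the $n$th term is at least $\kappa[g(n+\nu)-g(n+1+\nu)]$.
For $n\ge1$ it is at most $\kappa[g(n-1+\nu)-g(n+\nu)]$, and for $n=0$ it is at most
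$\ln4\nu^2$.
Both sums telescope to $\kappa g(\nu)=-\kappa\ln y$, so
$y^{-\kappa}\le q/\Gamma(\nu)^2\le4\nu^2y^{-\kappa}$.
Integrating over $\mu$ and using Jensen's inequality, $J\ge\chi^{-\kappa}$, we obtain
eq.~\eqref{eq:Q}. \hfill$\square$

\medskip
We now set $\nu=5/9$.
For $\eta=1$, the single number $\chi$ fixes the $k^3$ tail within a factor $25/16$,
whatever the decorrelation.
For $\eta\ll1$, eq.~\eqref{eq:Phi0} implies $\HH\tfin\propto\eta^{4/9}$ at fixed $R$.
A linear fit with a constant offset therefore cannot be extrapolated to short sources.

Taking $\eta\to0$ and then $x\to\infty$, we obtain the spectrum in the window
$\HH\ll k\ll1/\td$,
\begin{equation}
\OGW(k)\simeq\tfrac32\,Q\,U_*\HH^2\,\td^{8/9}\,k^{17/9}.
\label{eq:179}
\end{equation}
The constant-stress template has only the slopes $k^3$ and $k$ for a short source.
The amplitude $Q$ is smallest for coherent decay, where $Q=\Gamma(5/9)^2$, and it
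depends on the decorrelation only through $J=\int y^{-1/18}\dd\mu$.
If the rms value of $\omega$ is at most 10, Jensen's inequality gives
$J\le325^{1/18}$, so $1\le Q/\Gamma(5/9)^2<1.71$.
Over the same family of sources, the $k^3$ tail varies by many orders of magnitude.

The linear branch of the constant-stress template is also recovered.
For any source such that $v/t$ has an integrable derivative, one integration by parts
in eq.~\eqref{eq:Y} gives $k^2{\cal T}\to\HH^2$ at large $k$.
This is the known effect of a sudden onset~\cite{Caprini}.

\section{Constraints on the source parameters}

We take the initial Gaussian field of ref.~\cite{RoperPol:2022}.
Equations (6), (8) and (21) of that work, with ${\cal A}=2.064$ and ${\cal C}=1.0987$,
give the stress level and the $k^4$ coefficient of the magnetic spectrum:
\[
U_*=\frac{{\cal C}}{{\cal A}^2}\frac{{\OM}^2}{k_*^3}=0.258\,\frac{{\OM}^2}{k_*^3},
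\qquad
L_{\rm M}^*=\frac{\sqrt{17/5}}{{\cal A}}\frac{\OM}{k_*^5}=0.893\,\frac{\OM}{k_*^5}.
\]
A kinetic coefficient $L=\epsilon L_{\rm M}^*$ corresponds to $\Delta=\Delta_0$, with
\begin{equation}
\Delta_0\simeq5.26\sqrt\epsilon\,\te.
\label{eq:Delta0}
\end{equation}
If the stress ceases in much less than a Hubble time and leaves this value of $L$,
then $Y(0)\simeq X(\infty)/t_*$ and $\tfin\simeq\Delta_0$.
In this reading the fitted slope $1.937$ corresponds to $\epsilon\simeq0.14$, which
can be checked in simulations.

More generally, suppose that the kinetic coefficient never exceeds $\epsilon$ times the
magnetic one, which grows as $\Omega_{\rm M}\xi^5\propto\tau^{10/9}$.
This is a physical hypothesis, and we do not determine $\epsilon$.
It gives $\Delta\le\Delta_0\tau^{5/9}$.
Using $\tau^{5/9}\le1+(\tau-1)^{5/9}$ in Result~2, we find
\begin{equation}
\ln(1+\HH\tfin)\le\HH\Delta_0\bigl[1+1.78\,(\HH\td)^{-5/9}\bigr].
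\label{eq:cap}
\end{equation}
The bound \emph{decreases} as the decay becomes slower.
When $\td\gtrsim\HH^{-1}$, the duration is limited by the eddy turnover time, whereas
coherent decay predicts a Hubble time or more.
For example, take $\td=\HH^{-1}$ and $A=\tau^{-4/9}$.
Coherent decay gives $\sqrt{{\cal T}(0)}=9/4$, while $I_+\le\frac94\HH\Delta_0$.
For $\epsilon=1$ and $\HH\te=10^{-2}$, the $k^3$ tail is then at least 360 times lower
than the coherent prediction.

PTAs measure power in frequency bands, so we also bound
$\Omega_K=\frac32U_*\int_0^Kk^2\,{\cal T}\,\dd k$.
This is the GW energy below $K$, at leading order in $K/k_*$.
Suppose that $A\le1$ at all times and that $L(t)\le L_1$ up to a time $t_1$.
Integrating by parts in eq.~\eqref{eq:Y},
\[
Y(k)=\left[e^{ikt_1}\frac{X(t_1)}{t_1}+\int_{t_*}^{t_1}e^{ikt}\frac{X}{t^2}\,\dd t\right]
-ik\int_{t_*}^{t_1}e^{ikt}\frac{X}{t}\,\dd t+\int_{t_1}^\infty e^{ikt}\frac{v}{t}\,\dd t.
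\]
The bracket has norm at most $\HH\max_{t\le t_1}\Delta$.
For the other two terms we use $k\le K$ and Parseval's identity,
$\int_0^\infty\|\int e^{ikt}f\,\dd t\|^2\dd k=\pi\int\|f\|^2\dd t$ for real $f$.
Minkowski's inequality then gives, for any UETC,
\begin{equation}
\sqrt{\Omega_K}\le\sqrt{8L_1K^3}\,\HH\left(\frac1{\sqrt3}+\sqrt{\frac{\pi K}{\HH}}\right)
+K\sqrt{\frac{3\pi U_*}{2\,t_1}}.
\label{eq:band}
\end{equation}

The NANOGrav 15-year amplitude is $2.4\times10^{-15}$ at $1\,{\rm yr}^{-1}$ for an
$f^{-2/3}$ strain spectrum~\cite{NG15}.
This corresponds to $\int h^2\OGW^0\,\dd\ln f\simeq1.3\times10^{-9}$ between 2 and
8\,nHz, and we require the source to provide at least $10^{-9}$.
For $T_*=100$\,MeV and $g_*=10$, we have
$h^2\OGW^0=3.5\times10^{-5}\,\OGW$~\cite{RoperPol:2022} and
$f=1.79\,(k/\HH)$\,nHz.
The requirement is then $\Omega_K\ge2.86\times10^{-5}$ at $K=4.47\,\HH$.

Let $\ell=2\pi\HH/k_*$ be the magnetic scale in units of the horizon.
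The choice $t_1=t_*$ has $L_1=0$, and eq.~\eqref{eq:band} becomes
$\Omega_K\le0.098\,{\OM}^2\ell^3$.
In the limit of slow decay we may instead take $t_1\to\infty$ with
$L_1=\epsilon L_{\rm M}^*$, which gives $\Omega_K\le1.22\,\epsilon\,\OM\ell^5$.
The two conditions read
\begin{equation}
\ell\gtrsim0.31\left(\frac{\OM}{0.1}\right)^{-2/3},\qquad
\ell\gtrsim0.12\,(\epsilon\,\OM)^{-1/5}\quad\text{(slow decay)}.
\label{eq:PTA}
\end{equation}
At $\ell=0.31$ the expansion parameter is $K/k_*=0.22$, and it decreases with $\ell$.
These numbers are a benchmark at one temperature, and they do not replace a likelihood
analysis.
They show that the need for a scale close to the horizon, found with the
constant-stress template~\cite{RoperPol:Moriond,RoperPol:2022}, is not an artifact of
that model.

\section{Conclusions}

At scales larger than the eddies, the SGWB from MHD turbulence is fixed by the
vortical motion that the stress produces.
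The duration $\tfin$, previously fitted or computed under a coherence assumption, lies
in the optimal interval \eqref{eq:interval}.
For self-similar decay, the equal-time spectra determine the whole template through
eqs.~\eqref{eq:template} and \eqref{eq:R}.
Coherent decay is extremal in this family: it gives the largest $k^3$ tail and, for
short sources, the smallest $k^{17/9}$ branch.

These results do not describe the spectral peak, and they neglect the change in the
equation of state across the QCD crossover.
Optimality refers to all isotropic sources that conserve momentum, so the full MHD
equations might narrow the interval further.
The functions $A(t)$ and $L(t)$ must still be supplied, and we have not computed them
for any flow.
Both can be read from equal-time spectra in a sufficiently large box, where the
relation $\dot\Delta=A$ provides a direct test of the coherent templates.

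\begin{thebibliography}{99}
\bibitem{NG15} G.~Agazie et al. (NANOGrav), Astrophys. J. Lett. {\bf 951}, L8 (2023).
\bibitem{RoperPol:Moriond} A.~Roper Pol, arXiv:2205.09261.
\bibitem{RoperPol:2022} A.~Roper Pol, C.~Caprini, A.~Neronov and D.~Semikoz,
Phys. Rev. D {\bf 105}, 123502 (2022), arXiv:2201.05630.
\bibitem{EPTA} J.~Antoniadis et al. (EPTA and InPTA), arXiv:2306.16227.
\bibitem{Auclair} P.~Auclair et al., JCAP {\bf 09}, 029 (2022), arXiv:2205.02588.
\bibitem{Sharma} R.~Sharma and A.~Brandenburg, Phys. Rev. D {\bf 106}, 103536 (2022),
arXiv:2206.00055.
\bibitem{Midiri} A.~S.~Midiri, A.~Roper Pol, M.~Salom\'e and C.~Caprini,
arXiv:2611.26576.
\bibitem{Turok} N.~Turok, U.-L.~Pen and U.~Seljak, Phys. Rev. D {\bf 58}, 023506
(1998), astro-ph/9706250.
\bibitem{Proudman} I.~Proudman and W.~H.~Reid, Phil. Trans. R. Soc. A {\bf 247}, 163
(1954); G.~K.~Batchelor and I.~Proudman, Phil. Trans. R. Soc. A {\bf 248}, 369 (1956).
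\bibitem{Kraichnan} R.~H.~Kraichnan, J. Atmos. Sci. {\bf 33}, 1521 (1976);
M.~Lesieur and D.~Schertzer, J. M\'ecanique {\bf 17}, 609 (1978).
\bibitem{Helfand} E.~Helfand, Phys. Rev. {\bf 119}, 1 (1960).
\bibitem{BEO} A.~Brandenburg, K.~Enqvist and P.~Olesen, Phys. Rev. D {\bf 54}, 1291
(1996).
\bibitem{Gogoberidze} G.~Gogoberidze, T.~Kahniashvili and A.~Kosowsky,
Phys. Rev. D {\bf 76}, 083002 (2007), arXiv:0705.1733.
\bibitem{Schur} A.~Schur, Math. Ann. {\bf 83}, 143 (1921).
\bibitem{Hosking} D.~N.~Hosking and A.~A.~Schekochihin, Phys. Rev. X {\bf 11}, 041005
(2021).
\bibitem{Taylor} G.~I.~Taylor, Proc. London Math. Soc. (2) {\bf 20}, 196 (1922).
\bibitem{Caprini} C.~Caprini, R.~Durrer, T.~Konstandin and G.~Servant,
Phys. Rev. D {\bf 79}, 083519 (2009).
\end{thebibliography}

\end{document}
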